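\documentclass[twoside,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{coro}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\wH{\widetilde H}
\def\eps{\varepsilon}

\begin{document}

\title[Maximal Cubics and Maximal Curves]
{Maximal Real Cubics in Every Dimension and Maximal Complete Intersection Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smith--Thom maximality, real cubic hypersurfaces, complete intersections,
Hodge-expressive varieties}
\subjclass[2020]{Primary: 14P25; Secondary: 14J70, 14M10}

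\begin{abstract}
We prove that Smith--Thom maximal nonsingular real cubic hypersurfaces exist in
every dimension. This settles the degree three case of the existence problem for
maximal projective hypersurfaces. The cubics are given by an explicit recursion,
and their real Betti numbers are sums of Hodge numbers. We also obtain maximal
affine cubics and maximal intersections of a quadric and a cubic in every
dimension. Finally, we construct maximal complete intersection curves of
unbounded degrees and codimension, among them curves cut out by any number of
quadrics, cubics and quartics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents


\section{Introduction}

\subsection{Motivation and Context}

For a real algebraic variety $X$, the total $\FF_2$-Betti number of $X(\RR)$ is at
most that of $X(\CC)$. The variety is called \emph{maximal} when this
Smith--Thom inequality is an equality. Recent sources of maximal varieties in high
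dimension include moduli spaces of bundles and sheaves \cite{bs,fu}, and the
wonderful compactifications and Hilbert squares studied by V.~Kharlamov and
R.~R\u asdeaconu through Kalinin effectivity \cite{kr-eff}. These constructions
transfer maximality from simpler varieties to more complicated ones.

The oldest case of the existence problem is not of this kind. It asks whether
$\PP^{n+1}$ contains a maximal nonsingular hypersurface of degree $d$ for all $n$
and $d$. The answer is positive for $n=1$ by A.~Harnack \cite{harnack} and for
$n=2$ by O.~Viro \cite{viro}. For $n=3$, a proof based on a construction of
I.~Itenberg and Viro was given by A.~Demory \cite{demory}. Itenberg and Viro
announced a positive answer in general, but only an asymptotic version, with $n$
fixed and $d\to\infty$, has been published \cite{iv}; see \cite[Section 3.4]{bs}.
The problem is listed as open in \cite[Section 1.2]{bfgk}.

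The case $d\le 2$ is elementary. Maximal cubics are known up to dimension four
from the classification of real cubics \cite{krasnov,fk}. We are not aware of a
published proof of existence in all dimensions for any degree $d\ge 3$.

\subsection{Framework: Positive Sets and Marked Curves}

Following E.~Brugall\'e and F.~Schaffhauser \cite{bs}, a nonsingular real
projective variety with torsion free integral cohomology is
\emph{Hodge-expressive} if
$$
\beta_k(X(\RR))=\sum_l h^{k,l}(X)\quad\text{for all }k.
$$
Such a variety is maximal.

As in the constructions of Harnack, Viro and Itenberg--Viro, we add one variable
at a time, with coefficients of very different sizes. We do not use the
patchworking theorem. Instead we build a cubic form and a quadratic form together,
and follow the subsets of the sphere on which they are positive. These sets
satisfy a closed system of gluing relations. All the gluing maps can be determined
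in homology, so the Betti numbers are computed exactly.

For curves we use the classical method of small perturbations, and keep track of
forms whose zeros lie on disjoint arcs of one real component. Harnack's procedure,
applied to a new equation, loses one such arc. Doubling an equation loses none,
provided that all the equations are made to grow together. This removes the
restriction on the codimension.

\subsection{Main Results and Applications}

Our main result is the following.

\begin{main}\label{cubics}
For every $n\ge 1$ there is a maximal nonsingular real cubic hypersurface
$X\subset\PP^{n+1}$. It can be chosen Hodge-expressive, that is, with
$$
\beta_k(X(\RR))=1+\binom{n+2}{3k+1-n},\qquad 0\le k\le n.
$$
In particular, the largest total Betti number of a nonsingular real cubic of
dimension $n$ is $n+1+\frac13\big(2^{n+2}+2(-1)^n\big)$.
\end{main}

The same computation covers the affine case and one more family of complete
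intersections.

\begin{coro}\label{affine}
For every $m\ge1$ there is a nonsingular real cubic hypersurface in affine
$m$-space whose real and complex loci both have total Betti number $2^m+1$.
\end{coro}

\begin{main}\label{two-three}
For every $n\ge1$ there is a maximal nonsingular real complete intersection of a
quadric and a cubic in $\PP^{n+2}$.
\end{main}

In the other direction, we fix the dimension to be one and let the degrees and
the codimension grow.

\begin{main}\label{curves}
A maximal nonsingular real complete intersection curve of multidegree
$(d_1,\dots,d_r)$ exists in $\PP^{r+1}$ in each of the following cases:
\begin{itemize}
\item[1)] with at most two exceptions, every $d_i$ is $3$ or a power of $2$;
\item[2)] with at most three exceptions, every $d_i$ is $3$.
\end{itemize}
\end{main}

Theorem \ref{curves} includes all multidegrees with $d_i\le4$, and all
multidegrees with $r\le3$. Its interest lies in large codimension, and we make no
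claim of novelty for small $r$.

These results do not solve the whole existence problem. We prove nothing about
hypersurfaces of degree at least four, or about curves whose multidegree is not
covered by Theorem \ref{curves}.

\medskip
\noindent{\bf Notations and conventions:}
\begin{itemize}
\item[1)] Homology and cohomology have coefficients in $\FF_2$. The Betti numbers
are denoted by $\beta_k$ and their sum by $\beta_*$.
\item[2)] Reduced homology $\wH$ is that of the augmented chain complex, so
$\wH_{-1}(\emptyset)=\FF_2$. The reduced Poincar\'e polynomial of a space $T$ is
$\widetilde P(T)=\sum_k\dim\wH_k(T)\,t^k$. Unlabelled maps in homology are induced
by inclusions.
\item[3)] For a real function $f$ we put $f_\pm=\max(\pm f,0)$.
\item[4)] A binomial coefficient $\binom ab$ is zero unless $0\le b\le a$.
\item[5)] Nonsingularity and transversality of algebraic varieties refer to their
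complex points.
\end{itemize}


\section{Homotopy equivalences and gluing}

We collect four elementary tools.

\begin{lem}\label{convex}
Let $M$ be a manifold and $J\subseteq\RR$ an interval. Let $U$ be an open subset of
$M\times J$ whose nonempty fibers over $M$ are intervals. Then the projection of
$U$ onto its image is a homotopy equivalence.
\end{lem}

\proof
The image is open and the projection has local constant sections. A partition of
unity gives a global section, onto which $U$ retracts linearly along the fibers.
\qed

\begin{lem}\label{large}
Let $\phi$ be a continuous semialgebraic function on a semialgebraic set $\Omega$.
For all large $R$, the inclusion $\{\phi<R\}\subseteq\Omega$ is a homotopy
equivalence.
\end{lem}

\proof
By Hardt's theorem \cite{hardt}, $\phi$ is a trivial fibration over some half-line
$[R_0,\infty)$. For $R>R_0$, both sets deformation retract onto $\{\phi\le R_0\}$.
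\qed

\begin{lem}\label{corner}
Let $f,g$ be smooth functions on a closed manifold $M$. Assume that $0$ is a
regular value of $f$, of $g$, and of $(f,g)$. Fix $\alpha>0$. For all small
$\lambda>0$, the inclusion
$$
\{g>0,\ f>0\}\subseteq\{g>0,\ f>-\lambda g^\alpha\}
$$
is a homotopy equivalence.
\end{lem}

\proof
By transversality and a partition of unity, there are $\delta>0$ and a vector field
$v$ tangent to $\{g=0\}$ such that $v(f)=1$ on $\{|f|\le\delta\}$. We have
$v(g)=\gamma g$ for a smooth function $\gamma$ on $M$. After decreasing $\delta$,
$$
v(fg^{-\alpha})=g^{-\alpha}(1-\alpha\gamma f)>0
\quad\text{on }\{g>0,\ |f|\le\delta\}.
$$
If $\lambda\max|g|^\alpha<\delta$, the forward flow of $v$ preserves both sets, and
at time $\delta$ it carries the larger one into the smaller one. It therefore
provides a homotopy inverse.
\qed

\begin{lem}\label{attach}
Let $Z$ be the homotopy pushout of maps $A\xleftarrow{\,i\,}T\to\Sigma$ between
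spaces with finite total Betti numbers. Assume that $\wH(T)\to\wH(\Sigma)$ is zero.
\begin{itemize}
\item[1)] If $i_*$ is onto, then $\wH(A)\to\wH(Z)$ is zero and
$$\widetilde P(Z)=t\big(\widetilde P(T)-\widetilde P(A)\big)+\widetilde P(\Sigma).$$
\item[2)] If $i_*$ is zero, then $\wH(A)\to\wH(Z)$ is injective and
$$\widetilde P(Z)=\widetilde P(A)+t\widetilde P(T)+\widetilde P(\Sigma).$$
\end{itemize}
\end{lem}

\proof
The Mayer--Vietoris sequence gives exact sequences
$$
0\to\big(\wH_k(A)/\operatorname{Im}i_*\big)\oplus\wH_k(\Sigma)\to\wH_k(Z)
\to\operatorname{Ker}\big(i_*|_{\wH_{k-1}(T)}\big)\to0 .
$$
Both items follow.
\qed


\section{A flag of cubics and quadrics}

\subsection{The construction}

Define real forms $C_m$ and $q_m$ in the variables $x_0,\dots,x_m$ by
$C_0=x_0^3$, $q_0=x_0^2$, and
\begin{equation}\label{recursion}
\begin{aligned}
C_m&=x_m^3+(-1)^m x_m\,q_{m-1}+\eps_m C_{m-1},\\
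q_m&=x_m^2-\eta_m\,q_{m-1}.
\end{aligned}
\end{equation}
The positive parameters are chosen in the order
$\eps_1,\eta_1,\eps_2,\eta_2,\dots$. Each must be sufficiently small in terms of
the preceding ones. The requirements are those of Lemma \ref{smooth} and
Proposition \ref{pieces}. The form $q_m$ is nondegenerate, with
$\lfloor m/2\rfloor+1$ positive squares.

\begin{lem}\label{smooth}
For sufficiently small parameters, the cubic $\{C_m=0\}\subset\PP^m$ is nonsingular
and transversal to the quadric $\{q_m=0\}$.
\end{lem}

\proof
We use induction on $m$. For $m=0$ both sets are empty. Consider the pencil of
cubics obtained by varying $\eps_m$. At a base point we have
$$
C_{m-1}=x_m\big(x_m^2+(-1)^mq_{m-1}\big)=0.
$$
If $x_m\ne0$ there, then $\partial C_m/\partial x_m=2x_m^2\neq0$. If $x_m=0$, the
derivatives of $C_m$ in the other variables are those of $\eps_mC_{m-1}$, and they
do not all vanish. Thus the base points are nonsingular when $\eps_m\ne0$. By
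Bertini's theorem, the cubic is nonsingular for all but finitely many $\eps_m$.

Now vary $\eta_m$. The base points of this pencil on the cubic satisfy
$x_m=q_{m-1}=C_{m-1}=0$. At such a point $dq_m=-\eta_m\,dq_{m-1}$ and
$dC_m=\eps_m\,dC_{m-1}$, and these differentials are independent by induction.
Bertini's theorem applies again.
\qed

\subsection{The positive sets}

Let $S^m$ be the sphere of rays in $\RR^{m+1}$, with equator $S^{m-1}=\{x_m=0\}$.
Define open subsets of $S^m$ by
\begin{gather*}
A_m=\{C_m>0\},\qquad P_m=\{q_m>0\},\qquad N_m=\{q_m<0\},\\
B_m=A_m\cap P_m,\qquad B'_m=A_m\cap N_m .
\end{gather*}
We also put $B_{-1}=P_{-1}=\emptyset$. Note that
\begin{equation}\label{sphere}
P_m\simeq S^{\lfloor m/2\rfloor}.
\end{equation}
For $m\ge1$, let $A_m^\pm=A_m\cap\{\pm x_m\ge0\}$. These are manifolds with common
boundary $A_{m-1}$.

The sign in \eqref{recursion} interchanges the roles of $P_{m-1}$ and $N_{m-1}$ at
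each step. To treat both parities together, we set
\begin{equation}\label{table}
(T_m^+,\,T_m^-,\,\Sigma_m)=
\begin{cases}
(B_{m-1},\,B'_{m-1},\,N_{m-1})&\text{if $m$ is even},\\
(B'_{m-1},\,B_{m-1},\,P_{m-1})&\text{if $m$ is odd}.
\end{cases}
\end{equation}

\begin{prop}\label{pieces}
Let $m\ge1$. For sufficiently small $\eps_m$, and then sufficiently small $\eta_m$,
the following hold.
\begin{itemize}
\item[1)] $A_m^+$ is homotopy equivalent, compatibly with the inclusion of
$A_{m-1}$, to the homotopy pushout of $A_{m-1}\leftarrow T_m^+\to\mathrm{pt}$.
\item[2)] $A_m^-$ is homotopy equivalent, compatibly with the inclusion of
$A_{m-1}$, to the homotopy pushout of $A_{m-1}\leftarrow T_m^-\to\Sigma_m$.
\item[3)] The inclusions $B_{m-1}\subseteq B'_m$ and $P_{m-1}\subseteq N_m$ are
homotopy equivalences.
\item[4)] Put $\widehat P_m=S^m\setminus(S^{m-1}\setminus N_{m-1})$ and
$\widehat B_m=A_m\cap\widehat P_m$. The inclusions $P_m\subseteq\widehat P_m$ and
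$B_m\subseteq\widehat B_m$ are homotopy equivalences. The equator cuts
$\widehat P_m$ along $N_{m-1}$ into two contractible halves. It cuts
$\widehat B_m$ along $B'_{m-1}$ into two halves whose inclusions into $A_m^+$ and
$A_m^-$ are homotopy equivalences.
\end{itemize}
\end{prop}

\proof
Write $\eps=\eps_m$ and $\eta=\eta_m$. We regard $C=C_{m-1}$, $q=q_{m-1}$ and
$Q=(-1)^mq$ as functions on the unit sphere $S^{m-1}$. With this notation,
$$
T_m^\pm=\{C>0,\ \pm Q>0\},\qquad \Sigma_m=\{Q<0\}.
$$
By Lemma \ref{smooth}, $0$ is a regular value of $C$, of $q$ and of $(C,q)$.
Identify the complement of the two poles in $S^m$ with $S^{m-1}\times\RR$, using
coordinates $(x,u)$. Then $C_m$ has the sign of
$$
g_x(u)=u^3+uQ(x)+\eps C(x),
$$
and $q_m$ has the sign of $u^2-\eta q(x)$. The north pole belongs to $A_m$ and the
south pole does not.

\smallskip
1) Consider the following open subsets of the closed northern hemisphere:
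\begin{align*}
V&=\{\text{north pole}\}\cup\{(x,u):u\ge0,\ g_x>0\text{ on }[u,\infty)\},\\
W&=\{(x,u):u\ge0,\ g_x>0\text{ on }[0,u]\}.
\end{align*}
Since $g_x$ is convex on $[0,\infty)$, we have $A_m^+=V\cup W$. Moving along
meridians contracts $V$ to the pole and retracts $W$ onto $A_{m-1}$. The minimum of
$g_x$ on $[0,\infty)$ is $\eps C-2(Q_-/3)^{3/2}$. Hence
$V\cap W=E\times[0,\infty)$, where
$$
E=\{C>0,\ Q>-3(\eps C/2)^{2/3}\}.
$$
By Lemma \ref{corner} with $f=Q$, $g=C$ and $\alpha=2/3$, the inclusion
$T_m^+\subseteq E$ is a homotopy equivalence for small $\eps$.

\smallskip
2) On $(-\infty,0]$ the function $g_x$ is concave, with maximum
$\eps C+2(Q_-/3)^{3/2}$. By Lemma \ref{convex}, $A_m^-$ projects by a homotopy
equivalence onto
$$
E'=\{\eps C+2(Q_-/3)^{3/2}>0\}\subseteq\Omega:=A_{m-1}\cup\Sigma_m .
$$
The projection is the identity on $A_{m-1}$. The function $\phi=C_-/Q_-^{3/2}$,
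taken to be $0$ where $C>0$, is continuous on $\Omega$, and
$E'=\{\phi<2\cdot3^{-3/2}/\eps\}$. By Lemma \ref{large}, $E'\subseteq\Omega$ is a
homotopy equivalence for small $\eps$. Finally, $\Omega$ is the union of the open
sets $A_{m-1}$ and $\Sigma_m$, whose intersection is $T_m^-$.

\smallskip
3) From now on $\eps$ is fixed. We have $N_m=\{u^2<\eta q(x)\}$, which retracts onto
$P_{m-1}$. Suppose that $\eta<1/3$ and $q(x)>0$. Then $g_x$ is strictly monotone on
the interval $u^2<\eta q(x)$, and its supremum there is
$$
\eps C+\kappa q^{3/2},\qquad\text{where }\kappa=\eta^{1/2}\big(1+(-1)^m\eta\big).
$$
By Lemma \ref{convex}, $B'_m$ projects by a homotopy equivalence onto
$$
\{q>0,\ C>-(\kappa/\eps)\,q^{3/2}\}.
$$
The projection is the identity on $B_{m-1}$. Since $\kappa\to0$ as $\eta\to0$, we
conclude by Lemma \ref{corner} with $f=C$, $g=q$ and $\alpha=3/2$.

\smallskip
4) The function $\phi=q_+/u^2$, taken to be $0$ at the poles and where $q<0$, is
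continuous on $\widehat P_m$. Moreover, $P_m=\{\phi<1/\eta\}$. Lemma \ref{large},
applied to $\widehat P_m$ and to $\widehat B_m$, gives the two homotopy
equivalences. The halves of $\widehat P_m$ are manifolds with boundary whose
interiors are open hemispheres. The halves of $\widehat B_m$ are manifolds with
boundary having the same interiors as $A_m^\pm$. A manifold with boundary is
homotopy equivalent to its interior, and the remaining claims follow.
\qed


\section{Maximality}

\subsection{The gluing maps in homology}

Put
$$
a_m=\widetilde P(A_m),\qquad a_m^\pm=\widetilde P(A_m^\pm),\qquad
b_m=\widetilde P(B_m).
$$
The sets $A_0$ and $B_0$ are a single point, and $B'_0=N_0=\emptyset$. Hence
$$
a_0=b_0=0,\qquad b_{-1}=t^{-1}.
$$
Item 3) of Proposition \ref{pieces} holds trivially for $m=0$, so that
$\widetilde P(B'_m)=b_{m-1}$ for all $m\ge0$.

\begin{prop}\label{maps}
For every $m\ge0$:
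\begin{itemize}
\item[1)] $\wH(B_m)\to\wH(A_m)$ is onto;
\item[2)] $\wH(B'_m)\to\wH(A_m)$ is zero;
\item[3)] if $m$ is even, $\wH(B_m)\to\wH(P_m)$ is zero.
\end{itemize}
Furthermore, for every $m\ge1$,
\begin{align}
a_m^++a_m^-&=a_m+a_{m-1},\label{halves}\\
a_m+ta_{m-1}&=t(b_{m-1}+b_{m-2})+t^{\lfloor (m-1)/2\rfloor},\label{a-rec}\\
b_m&=a_m+a_{m-1}+tb_{m-2}.\label{b-rec}
\end{align}
\end{prop}

\proof
The case $m=0$ is clear. Let $m\ge1$, and assume 1)--3) for all smaller indices.

Let $j$ be the even number among $m-1$ and $m-2$. By \eqref{table} and Proposition
\ref{pieces}.3), the inclusion $T_m^-\subseteq\Sigma_m$ is equivalent to
$B_j\subseteq P_j$. The induction hypothesis and \eqref{sphere} give
\begin{equation}\label{null}
\wH(T_m^-)\to\wH(\Sigma_m)\ \text{ is zero},\qquad
\widetilde P(\Sigma_m)=t^{\lfloor(m-1)/2\rfloor}.
\end{equation}
Thus Lemma \ref{attach} applies to both pushouts in Proposition \ref{pieces}.

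One of the halves $A_m^\pm$ is attached to $A_{m-1}$ along $B_{m-1}$, whose
homology maps onto $\wH(A_{m-1})$. The map from $\wH(A_{m-1})$ to the homology of
this half is therefore zero. Hence $\wH(A_{m-1})\to\wH(A_m)$ is zero. Since
$B'_m\simeq B_{m-1}\subseteq A_{m-1}$, this proves 2).

The other half is attached along $B'_{m-1}$, whose homology maps to zero in
$\wH(A_{m-1})$. So $\wH(A_{m-1})$ injects into the homology of that half. The
Mayer--Vietoris sequence of $A_m=A_m^+\cup A_m^-$ consequently reduces to
$$
0\to\wH(A_{m-1})\to\wH(A_m^+)\oplus\wH(A_m^-)\to\wH(A_m)\to0 .
$$
This proves \eqref{halves}. By Proposition \ref{pieces}.4), the surjection in this
sequence factors through $\wH(\widehat B_m)=\wH(B_m)$, which proves 1).

Adding the two formulas of Lemma \ref{attach}, we find
$$
a_m^++a_m^-=t(b_{m-1}-a_{m-1})+(a_{m-1}+tb_{m-2})+t^{\lfloor(m-1)/2\rfloor}.
$$
Together with \eqref{halves}, this is \eqref{a-rec}.

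Next, consider the Mayer--Vietoris sequence for the two halves of $\widehat B_m$.
The maps $\wH(B'_{m-1})\to\wH(A_m^\pm)$ factor through $\wH(A_{m-1})$, so they
vanish by the induction hypothesis. Therefore $b_m=a_m^++a_m^-+tb_{m-2}$, which is
\eqref{b-rec}.

Finally, let $m$ be even. The connecting homomorphisms for the halves of
$\widehat B_m$ and $\widehat P_m$ form a commutative square
$$
\begin{array}{ccc}
\wH_k(B_m)&\longrightarrow&\wH_{k-1}(B'_{m-1})\\
\downarrow&&\downarrow\\
\wH_k(P_m)&\longrightarrow&\wH_{k-1}(N_{m-1}).
\end{array}
$$
The bottom arrow is an isomorphism, because the halves of $\widehat P_m$ are
contractible. The right arrow is zero by \eqref{null}. This proves 3).
\qed

\begin{prop}\label{formula}
For every $m\ge0$,
$$
a_m=\sum_k\binom{m+1}{3k+2-m}t^k .
$$
The numbers $p_m=a_m(1)$ satisfy
\begin{equation}\label{totals}
p_m+p_{m+1}=b_m(1)+b_{m-1}(1)+1=2^{m+1},\qquad
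p_m=\tfrac13\big(2^{m+1}-2(-1)^m\big).
\end{equation}
\end{prop}

\proof
From \eqref{a-rec} and \eqref{b-rec} we get $a_1=2$, $b_1=3$ and $a_2=1+t$. For
$m\ge3$, subtract from \eqref{a-rec} the same relation for $m-2$ multiplied by $t$.
The last terms cancel, and \eqref{b-rec} gives
$$
a_m+ta_{m-1}-ta_{m-2}-t^2a_{m-3}=t(a_{m-1}+2a_{m-2}+a_{m-3}).
$$
In other words,
\begin{equation}\label{hodge-rec}
a_m=3t\,a_{m-2}+(t+t^2)\,a_{m-3}.
\end{equation}
Write $t=s^3$ and $z=s+s^2$. The proposed expression for $a_m$ is $t^{-1}$ times the
sum of those terms of $z^{m+1}$ whose exponent is divisible by $3$. It satisfies
\eqref{hodge-rec}, because $z^3=3tz+t+t^2$. Its values for $m=0,1,2$ are $0$, $2$
and $1+t$. This proves the formula.

The first equality in \eqref{totals} is \eqref{a-rec} at $t=1$. By \eqref{b-rec},
its common value doubles when $m$ increases by one, and it is $2$ for $m=0$. The
expression for $p_m$ follows, since $p_0=0$.
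\qed

\subsection{Cubic hypersurfaces -- Proof of Theorem \ref{cubics} and Corollary
\ref{affine}}

Let $m=n+1$ and $X=\{C_m=0\}\subset\PP^m$. Since $C_m$ has odd degree, $A_m$ projects
homeomorphically onto $\RR\PP^m\setminus X(\RR)$. By Lefschetz duality,
$$
H^{k+1}(\RR\PP^m,X(\RR))\cong H_{n-k}(A_m).
$$
For the same reason, $X(\RR)$ is dual to the generator of $H^1(\RR\PP^m)$. Hence
$H^k(\RR\PP^m)\to H^k(X(\RR))$ is injective for $k\le n$. The exact sequence of the
pair now gives
$$
\beta_k(X(\RR))=1+\dim\wH_{n-k}(A_m),\qquad0\le k\le n.
$$
By Poincar\'e duality on $X(\RR)$ and Proposition \ref{formula}, this number is
$1+\binom{n+2}{3k+1-n}$.

By Griffiths' theorem \cite{griffiths}, the primitive Hodge number
$h_0^{n-k,k}=h_0^{k,n-k}$ of a nonsingular cubic is the dimension of the part of
degree $3(k+1)-(n+2)$ of $\CC[x_0,\dots,x_{n+1}]/(x_0^2,\dots,x_{n+1}^2)$. This
dimension is $\binom{n+2}{3k+1-n}$. By the Lefschetz hyperplane theorem, the integral
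cohomology of $X(\CC)$ is torsion free, and $\sum_lh^{k,l}=1+h_0^{k,n-k}$. Thus $X$
is Hodge-expressive and maximal. Its total Betti number is $n+1+p_{n+1}$, as claimed.
\qed

\proof[Proof of Corollary \ref{affine}]
Let $Z$ be the part of $\{C_m=0\}$ in the affine chart $x_m=1$. The set
$\RR^m\setminus Z(\RR)$ is homeomorphic to the disjoint union of the interiors of
$A_m^+$ and $A_m^-$. By \eqref{halves} and \eqref{totals}, its total Betti number is
$2^m+2$. Alexander duality and Poincar\'e duality give $\beta_*(Z(\RR))=2^m+1$.

The projective closure of $Z$ and its section at infinity are nonsingular. Hence
$Z(\CC)$ is diffeomorphic to $\{x_0^3+\dots+x_{m-1}^3=1\}$, which has the homotopy
type of a wedge of $2^m$ spheres.
\qed

\begin{rmk}
{\rm By \cite[Theorem 1.2]{kr-def}, a maximal nonsingular complete intersection $X$
of dimension $n\ge2$ has a maximal Hilbert square if and only if
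$\beta_k(X(\RR))=1$ for all $0\le k<\lfloor n/2\rfloor$. The cubics of Theorem
\ref{cubics} satisfy this condition exactly for $n=2,3,5$. In particular, there is a
real cubic fivefold whose Hilbert square is maximal.}
\end{rmk}

\subsection{A quadric and a cubic -- Proof of Theorem \ref{two-three}}

Let $m=n+2\ge3$. In $\PP^m$, put
$$
X=\{C_m=0\},\qquad Y=\{q_m=0\},\qquad W=X\cap Y.
$$
The variety $W$ is nonsingular by Lemma \ref{smooth}. The set $D=A_m\cap\{q_m=0\}$
projects homeomorphically onto $Y(\RR)\setminus W(\RR)$. It cuts $A_m$ into two
manifolds with boundary, whose interiors are $B_m$ and $B'_m$. By Proposition
\ref{maps}.1), the Mayer--Vietoris sequence and \eqref{totals},
$$
\beta_*(D)=1+b_m(1)+b_{m-1}(1)-p_m=p_{m+1}=2p_m+2(-1)^m .
$$
Let $\rho$ be the rank of $H_*(D)\to H_*(Y(\RR))$. The exact sequence of the pair
$(Y(\RR),D)$ and the Thom isomorphism give
\begin{equation}\label{W-real}
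\beta_*(W(\RR))=\beta_*(Y(\RR))+p_{m+1}-2\rho .
\end{equation}

We have $Y(\RR)=(S^a\times S^b)/\pm1$, where $a=\lfloor m/2\rfloor$ and $b=m-1-a$,
so that $1\le b\le a$. This is an $S^a$-bundle over $\RR\PP^b$, and the Gysin
sequence shows that $\beta_*(Y(\RR))=2(b+1)$. The map from $D$ to $Y(\RR)$ factors
through $S^a\times S^b$. The covering map kills the fundamental class. It also kills
the class of the diagonal $S^b\subset S^a\times S^b$, which doubly covers its image.
Hence $\rho\le2$.

If $m$ is even, then $b<a$, and the only class of positive degree that can survive
is that of $S^a\times\mathrm{pt}$. This class is nonzero in $\{q_m\ge0\}\simeq P_m$.
By Proposition \ref{maps}.3), it does not come from $D$. Thus $\rho\le1$ in this
case. From \eqref{W-real} we obtain
\begin{equation}\label{W-bound}
\beta_*(W(\RR))\ge
\begin{cases}
2p_m+m&\text{if $m$ is even},\\
2p_m+m-5&\text{if $m$ is odd}.
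\end{cases}
\end{equation}

It remains to count on the complex side. The adjunction formula and the identity
$$
\frac{2h}{1+2h}\cdot\frac{3h}{1+3h}=3\,\frac{2h}{1+2h}-2\,\frac{3h}{1+3h}
$$
give $\chi(W)=3\chi(Y)-2\chi(X)$. Here $\chi(X)=m-(-1)^mp_m$, while $\chi(Y)$ is $m$
for even $m$ and $m+1$ for odd $m$. By the Lefschetz hyperplane theorem,
$\beta_*(W(\CC))$ equals $\chi(W)$ for even $m$ and $2(m-1)-\chi(W)$ for odd $m$.
In both cases it is the right-hand side of \eqref{W-bound}. Hence $W$ is maximal.
\qed


\section{Complete intersection curves}

In this section a \emph{curve} is a nonsingular real complete intersection of
dimension one in a projective space. Its complex locus is connected. A curve of
genus $g$ is maximal when its real locus has $g+1$ components.

\subsection{Marked curves}

\begin{defn}
A real form is \emph{concentrated} on an arc $I\subset\Gamma(\RR)$ of a curve
$\Gamma$ if all its complex zeros on $\Gamma$ are simple and lie in the interior of
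$I$. A \emph{marked curve of type $(e_1,\dots,e_k)$} is a maximal curve together with
real forms of degrees $e_1,\dots,e_k$ that are concentrated on pairwise disjoint
closed arcs of a single real component.
\end{defn}

If a form is concentrated on $I$, so is a product of generic small real
perturbations of it. We may therefore replace any $e_i$ by a positive multiple.

Harnack's construction provides a marked plane curve of type $(1,1,1)$ in every
degree. Indeed, these are the curves in maximal position with respect to three lines
in the terminology of G.~Mikhalkin \cite{mikhalkin}.

Let $S\subset\PP^N$ be defined by $N-2$ real forms. Suppose that real forms $G'$ and
$G''$ cut out curves $\Gamma'$ and $\Gamma''$ on $S$. In particular, $S$ is a
nonsingular surface along these curves. A \emph{ladder} for $\Gamma'$ and $\Gamma''$
is a rectangle $R\cong[0,1]\times[-1,1]$ in the nonsingular part of $S(\RR)$ with the
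following properties. Each curve meets $R$ in the graph of a smooth function on
$[0,1]$, and all complex points of $\Gamma'\cap\Gamma''$ are transversal and lie in
the interior of $R$. The next lemma is the classical small perturbation argument.

\begin{lem}\label{glue}
Assume that $\Gamma'$ and $\Gamma''$ are maximal and have a ladder $R$. Let $O'$ and
$O''$ be their components meeting $R$. Let $F$ be a real form of degree
$\deg G'+\deg G''$ without zeros in $R$. For small $\eps$ of a suitable sign,
$$
\Gamma=S\cap\{G'G''+\eps F=0\}
$$
is a maximal curve. One component of $\Gamma(\RR)$ is obtained by deforming the arcs
$O'\setminus R$ and $O''\setminus R$ and joining them to each other at each end of $R$.
\end{lem}

\proof
Let $\nu$ be the number of points of $\Gamma'\cap\Gamma''$, and let $g',g''$ be the
genera. Since $F$ does not vanish at the nodes, $\Gamma$ is nonsingular, of genus
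$g'+g''+\nu-1$.

The function $G'G''/F$ has one sign between the two graphs in $R$ and the opposite
sign outside them. Choose the sign of $\eps$ so that $\Gamma\cap R$ lies between the
graphs. Each of the $\nu-1$ bigons then yields an oval. The rest of $O'\cup O''$
yields the component described in the statement. The other $g'+g''$ components
persist. Thus $\Gamma(\RR)$ has $g'+g''+\nu$ components.
\qed

\subsection{Doubling an equation}

\begin{prop}\label{double}
Suppose that there is a marked curve of type $(e,e)$ and multidegree
$(d_1,\dots,d_{r-1},e)$. Then there is a marked curve of the same type $(e,e)$ and of
multidegree $(d_1,\dots,d_{r-1},2e)$.
\end{prop}

\proof
Write the given curve as $\Gamma'=S\cap\{G'=0\}$, with $\deg G'=e$. Let $I$ and $J$ be
its marked arcs. Choose a form $A$ of degree $e$ concentrated on $I$, and a form $F$
of degree $2e$ concentrated on $J$. Let $R$ be a thin rectangle along $I$ in which $F$
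does not vanish.

For small $\delta\ne0$, the form $G''=G'+\delta A$ cuts out a maximal curve $\Gamma''$
close to $\Gamma'$. The two curves meet transversally at the zeros of $A$, and $R$ is
a ladder for them. Moreover, $F$ is concentrated on an arc $J''\subset\Gamma''(\RR)$
close to $J$.

Apply Lemma \ref{glue}. On the resulting curve $\Gamma$, the zero scheme of $G'$ is
$\Gamma'\cap\{F=0\}$, and that of $G''$ is $\Gamma''\cap\{F=0\}$. These are reduced and
lie on the deformations of $J$ and $J''$, which are disjoint arcs of one component of
$\Gamma(\RR)$. Hence $G'$ and $G''$ give a marking of type $(e,e)$.
\qed

\subsection{Adding an equation}

The following is Harnack's construction, carried out on a cone.

\begin{prop}\label{harnack}
Let $\Gamma$ be a marked curve of multidegree $(d_1,\dots,d_r)$, and let $d\ge1$.
\begin{itemize}
\item[1)] If $\Gamma$ has type $(2,1)$, there is a maximal curve of multidegree
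$(d_1,\dots,d_r,d)$.
\item[2)] If $\Gamma$ has type $(2,1,1)$, there is a marked curve of type $(1,1)$ and
multidegree $(d_1,\dots,d_r,d)$.
\end{itemize}
\end{prop}

\proof
Let $I_0$ and $I_1$ be the first two marked arcs, and write $I_{[j]}$ for the one whose
index has the parity of $j$. For each $j\ge1$, choose a form $F_j$ of degree $j$
concentrated on $I_{[j]}$. In case 2), let $\ell$ be the linear form concentrated on
the third arc. In case 1), the statements below about $\ell$ are to be omitted.

Introduce a new variable $y$, and let $S$ be the cone over $\Gamma$, so that
$\Gamma=S\cap\{y=0\}$. Define
\begin{equation}\label{floors}
G_0=1,\qquad G_j=yG_{j-1}+\eps_jF_j,\qquad\Gamma_j=S\cap\{G_j=0\}.
\end{equation}
We show by induction that, for suitable small $\eps_j$:
\begin{itemize}
\item[a)] $\Gamma_j$ is a maximal curve;
\item[b)] $\Gamma_j$ and $\Gamma$ have a ladder $R_j$ which meets $\Gamma$ in $I_{[j]}$
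and contains no zero of $F_{j+1}$ or of $\ell$;
\item[c)] $\ell$ is concentrated on an arc which is disjoint from $R_j$ and lies on the
component of $\Gamma_j(\RR)$ meeting $R_j$.
\end{itemize}
For $j=1$ this is clear, since $\Gamma_1$ is a small deformation of $\Gamma$.

Assume the statements for $j$. Lemma \ref{glue}, applied to $G_j$, $y$ and $F_{j+1}$,
gives a) for $j+1$. The curve $\Gamma_j$ does not meet $I_{[j+1]}$. Before fixing
$\eps_{j+1}$, we can therefore choose a thin rectangle $R_{j+1}$ along $I_{[j+1]}$ which
avoids $\Gamma_j$, $R_j$, and the zeros of $F_{j+2}$ and $\ell$. For small $\eps_{j+1}$,
the curve $\Gamma_{j+1}$ is a graph in $R_{j+1}$. It meets $\Gamma$ transversally, at the
zeros of $F_{j+1}$. This proves b).

The component described in Lemma \ref{glue} contains three disjoint arcs. They are
$\Gamma_{j+1}\cap R_{j+1}$ and the deformations of the arcs of $\Gamma_j$ and of $\Gamma$
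on which $\ell$ is concentrated. On a circle, any two of three disjoint arcs lie in a
common arc disjoint from the third. This proves c).

The required curve is $\Gamma_d$. In case 2) it is marked by $y$ and $\ell$.
\qed

When $d=3$, no marked arc needs to be lost.

\begin{prop}\label{three}
If there is a marked curve of type $(2,1,1)$ and multidegree $(d_1,\dots,d_r)$, then
there is one of type $(2,1,1)$ and multidegree $(d_1,\dots,d_r,3)$.
\end{prop}

\proof
Label the marked arcs of the given curve $\Gamma$ as $I_1,I_2,I_3$, in such a way that
$I_j$ carries a concentrated form $F_j$ of degree $j$. Define $G_j$ and $\Gamma_j$ for
$j\le3$ by \eqref{floors}. As in the previous proof, $\Gamma_1$ and $\Gamma$ have a ladder
along $I_1$, the curves $\Gamma_2$ and $\Gamma$ have a ladder along $I_2$, and all the
$\Gamma_j$ are maximal. Each $\Gamma_j$ is obtained by gluing a copy of $\Gamma$ to
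$\Gamma_{j-1}$, where $\Gamma_0=\emptyset$. Let $I_i^{j}$ denote the arc coming from $I_i$
in the $j$-th copy.

By Lemma \ref{glue}, one component of $\Gamma_2(\RR)$ passes in cyclic order through
$$
I_2^1,\quad I_3^1,\quad I_3^2,\quad I_2^2 .
$$
The second ladder runs along $I_2^2$. Leaving it at one end, we first reach $I_3^2$ on
$\Gamma_2$ and $I_3$ on $\Gamma$. Leaving it at the other end, we first reach $I_2^1$ on
$\Gamma_2$ and $I_1$ on $\Gamma$. Hence one component of $\Gamma_3(\RR)$ passes in cyclic
order through
\begin{equation}\label{order}
I_3^1,\quad I_3^2,\quad I_3^3,\quad I_1^3,\quad I_2^1 .
\end{equation}

On $\Gamma_3$, the zero scheme of $G_2$ is $\Gamma_2\cap\{F_3=0\}$, which lies in
$I_3^1\cup I_3^2$. The zero scheme of $y$ is $\Gamma\cap\{F_3=0\}$, which lies in $I_3^3$.
The zeros of $G_1$ on $\Gamma_3$ are close to its zeros on $\Gamma\cup\Gamma_2$. The latter
are $\Gamma\cap\{F_1=0\}$ and $\Gamma_1\cap\{F_2=0\}$, and they lie outside the second
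ladder. So the zeros of $G_1$ lie in $I_1^3\cup I_2^1$. All these zeros are simple. By
\eqref{order}, the forms $G_2$, $y$ and $G_1$ give a marking of type $(2,1,1)$.
\qed

\subsection{Proof of Theorem \ref{curves}}

Linear equations only place a curve in a linear subspace. After adding some if necessary,
we may assume that exactly two degrees in case 1), and exactly three in case 2), are
designated as exceptional.

Start with a marked plane curve of type $(1,1,1)$, hence also of type $(2,1,1)$, whose
degree is the first exceptional degree. Add all the non-exceptional cubic equations by
Proposition \ref{three}. Then add an equation of the second exceptional degree by
Proposition \ref{harnack}.2). The result is a marked curve of type $(1,1)$.

In case 2), regard it as having type $(2,1)$, and add the last equation by Proposition
\ref{harnack}.1).

In case 1), the remaining degrees $d_i$ are powers of $2$. Embed the ambient space linearly
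in $\PP^{r+1}$, which adds one linear equation for each of them. We claim that for every
$k\ge0$ there is a marked curve of type $(2^k,2^k)$ for which these additional equations
have degrees $\min(2^k,d_i)$, the other degrees being unchanged. This holds for $k=0$. To
pass from $k$ to $k+1$, apply Proposition \ref{double} in turn to each additional equation
with $d_i>2^k$. The type remains $(2^k,2^k)$ throughout, and afterwards we replace it by
$(2^{k+1},2^{k+1})$. For large $k$ the curve has the required multidegree.
\qed


\end{document}
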